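\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\defn}{\emph}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}

\title{Small sums of few distinct roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Myerson's problem asks for the smallest non-zero sum of $k$ complex $n$th roots of unity.
The expected answer is $n^{-\Theta(k)}$, but the pigeonhole argument that finds sums this small fails when $n$ is prime.
We reach $n^{-k^{1-o(1)}}$ for every large $n$ by giving the roots positive integer coefficients of size quasipolynomial in $k$.
The same sums approximate every point of the unit disc to this accuracy, which is optimal apart from the $o(1)$.

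The proof uses entropy to show that these sumsets grow almost as quickly as possible until they fill a disc.
It follows that the sums without coefficients include $n^{k^{1-o(1)}}$ points at mutual distances at least $n^{-k}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_k$ be the set of sums of $k$ complex $n$th roots of unity.
Myerson~\cite{myerson}, and later Tao~\cite{MO}, asked for the least absolute value $f(k,n)$ of a non-zero element of $\Sigma_k$.
We think of $k$ as fixed and $n$ as large.
About $n^k$ sums lie in a bounded disc, so the natural guess is that $f(k,n)=n^{-\Theta(k)}$.
Myerson proved that
\begin{equation}\label{general-bounds}
k^{-n}\leq f(k,n)\leq n^{-k/4+o(1)},
\end{equation}
the second inequality requiring $k$ and $n$ to be even.
The general lower bound is still exponential, although Habegger~\cite{habegger} has a polynomial bound for all but a sparse set of prime $n$, and Cheng~\cite{cheng} has a subexponential bound for distinct roots of prime order assuming a uniform $abc$ conjecture.

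The upper bound comes from subtracting two sums that the pigeonhole principle forces to be close.
This needs a difference of sums to be a sum, so gives nothing when $n$ is prime.
Even for even $n$ it does not say how well points other than $0$ can be approximated.

The bounds known for every $n$ come instead from perturbing a sum that vanishes.
In this way Barber~\cite{barber} proved that $f(5,n)=O(n^{-4/3})$, and Kalogirou~\cite{kalogirou} that $f(k,n)=O(n^{-\lfloor\log k/\log 6\rfloor})$.
A perturbation argument has to control the terms of a Taylor series separately.
The general tools for controlling $s$ terms, such as the pigeonhole solution of the Prouhet--Tarry--Escott problem or Vinogradov's mean value theorem, use on the order of $s^2$ variables, so an exponent of order $\sqrt k$ is a natural limit for this approach.

Our main result is that a nearly linear exponent can be obtained for every large $n$, and every target, if we attach a few fixed coefficients to the roots.

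\begin{theorem}\label{thm:dense}
For a suitable absolute constant $C$ the following holds.
Let $\eps>0$, $k\geq k_0(\eps)$, $t=\lceil(\log k)^C\rceil$ and $n\geq n_0(k,\eps)$.
Then every $z\in\mathbb C$ with $|z|\leq1$ is within $n^{-k^{1-\eps}}$ of
\[
\Sigma_k+2\cdot\Sigma_k+\cdots+2^t\cdot\Sigma_k=\{x_0+2x_1+\cdots+2^tx_t : x_j\in\Sigma_k\}.
\]
\end{theorem}

This set has at most $n^{k(t+1)}$ elements, so the exponent cannot be raised beyond $k(t+1)/2=k^{1+o(1)}$.
Aiming near $0$ gives small sums.

\begin{theorem}\label{thm:small}
For a suitable absolute constant $C$ the following holds.
Let $\eps>0$, $k\geq k_0(\eps)$ and $n\geq n_0(k,\eps)$.
Then some combination of at most $k$ distinct $n$th roots of unity, with positive integer coefficients at most $\exp((\log k)^C)$, is non-zero and has absolute value at most $n^{-k^{1-\eps}}$.
\end{theorem}

The size of the coefficients matters here.
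With coefficients as large as $2^k$ we could simply expand $(1+\zeta)^{k-1}$ for a root $\zeta$ near $-1$.

Theorem~\ref{thm:dense} also has a consequence with no coefficients at all.

\begin{theorem}\label{thm:separated}
For a suitable absolute constant $C$ the following holds.
Let $\eps>0$, $s\geq s_0(\eps)$, $k\geq s^{1+\eps}$ and $n\geq n_0(s,\eps)$.
Then $\Sigma_k$ contains $n^{s/(\log s)^C}$ points at mutual distances at least $n^{-s}$.
\end{theorem}

No bounded set contains more than $O(n^{2s})$ such points.
For even $n$, subtracting the closest two gives an element of $\Sigma_{2k}$ with absolute value between $n^{-s}$ and $n^{-s^{1-o(1)}}$.
The argument behind \eqref{general-bounds} gives no polynomial lower bound for the sum that it finds.

We should be clear that these theorems do not improve the bounds on $f(k,n)$ itself, which counts roots with multiplicity.
Section~\ref{sec:remove} identifies the one step that needs the coefficients.
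We make no attempt to compute $k_0$ or $n_0$.

To prove Theorem~\ref{thm:dense} we follow the entropy of a random sum, at many scales, as its length is repeatedly doubled.
While the entropy is small it nearly doubles at each step, and once it is nearly full the shortfall is multiplied by a small constant at each step.

The method of comparing sums with fibres is that of Gowers, Green, Manners and Tao~\cite{ggmt}.
The closest earlier work is by Cohen and Zakharov~\cite{cz}, who extended it to subsets of $\mathbb F_2^N$ with $|A+A|\leq|A|^{2-\eps}$.
Both papers finish with an argument particular to characteristic $2$, and our main task is to find a replacement.
The random sequence of sums and fibres in Section~\ref{sec:discs} is Ar\i kan's polarisation~\cite{arikan}, and Raghavan~\cite{raghavan} has also combined entropy with Fourier analysis to study small doubling in general groups.
For entropy at many scales see Hochman~\cite{hochman}, and for entropy growth forced by dilations see Lindenstrauss, Meiri and Peres~\cite{lmp}.

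Sections~\ref{sec:fourier} and~\ref{sec:fibres} collect the tools.
Sections~\ref{sec:decrement},~\ref{sec:discs} and~\ref{sec:growth} establish the growth of entropy, and Section~\ref{sec:proofs} deduces the three theorems.

\section{Exponential sums}\label{sec:fourier}

Write $e(x)=\exp(2\pi ix)$ and $\hat\nu(\xi)=\int e(\operatorname{Re}\xi x)\,d\nu(x)$.
Let $\mu$ and $\mu_\infty$ be the uniform probability measures on the $n$th roots of unity and on the unit circle, and recall that $\hat\mu_\infty(\xi)=O(|\xi|^{-1/2})$.
Throughout the paper $\sigma\geq20$ is a large parameter that does not depend on $n$, the finest scale of interest is $n^{-\sigma}$, and $\tau=\sigma^{-3}$.

\begin{theorem}[{Heath-Brown~\cite[Theorem 1]{hb}}]\label{thm:hb}
Let $j\geq3$ and $\eps>0$, and let $g:[0,N]\to\mathbb R$ have $j$ continuous derivatives with $0<\lambda\leq g^{(j)}\leq A\lambda$ on $(0,N)$.
Then
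\[
\sum_{x\leq N}e(g(x))\ll_{A,j,\eps}N^{1+\eps}\Big(\lambda^{\frac1{j(j-1)}}+N^{-\frac1{j(j-1)}}+(N\lambda^{1/j})^{-\frac2{j(j-1)}}\Big).
\]
\end{theorem}

\begin{lemma}\label{lem:decay}
If $|\xi|\leq n^{\sigma+2}$ then $\hat\mu(\xi)=\hat\mu_\infty(\xi)+O_\sigma(n^{-\tau})$.
\end{lemma}

\begin{proof}
As a Riemann sum for $\hat\mu_\infty(\xi)$, $\hat\mu(\xi)$ has error $O(|\xi|/n)$.
So we may assume that $|\xi|=n^u$ with $u>1/2$, and must show that $\hat\mu(\xi)\ll n^{-\tau}$.

Put $j=\lceil u\rceil+2\leq\sigma+5$, so that $u/j\geq1/6$.
The phase of our sum has $j$th derivative $(2\pi)^jn^{u-j}\cos(2\pi x/n+\phi)$ for some $\phi$.
Apart from $O(n^{19/20})$ terms, the sum splits into $O(\log n)$ intervals on each of which this cosine has absolute value between $\beta/2$ and $\beta$ for some $\beta\geq n^{-1/20}$.
There we apply Theorem~\ref{thm:hb}, conjugating if necessary, with $N\asymp\beta n$ and $\lambda\asymp\beta n^{u-j}\leq n^{-2}$.
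Since $N\lambda^{1/j}\gg\beta^{4/3}n^{1/6}\geq n^{1/10}$, we obtain $\hat\mu(\xi)\ll n^{-1/(6j^2)}\leq n^{-\tau}$.
\end{proof}

An \defn{$s$-square} is a square of the standard grid of side $n^{-s}$.
The next lemma reduces Theorem~\ref{thm:dense} to counting squares.

\begin{lemma}\label{lem:cover}
Let $A\subseteq\{|z|\leq R\}$ be closed under multiplication by $n$th roots of unity and meet at least $n^{2\sigma-\tau/2}$ $\sigma$-squares.
If $n$ is large in terms of $\sigma$ and $R$, then every $z$ with $|z|\leq3/2$ is within $n^{-\sigma}$ of $A+A+A+\Sigma_2$.
\end{lemma}

\begin{proof}
Choose an $n^{-\sigma}$-separated set $B\subseteq A$ of diameter at most $1/100$ and size $\gg n^{2\sigma-\tau/2}$, and let $\omega$ be an $n$th root of unity closest to $e(1/3)$.
Take a fixed smooth probability density supported in $|z|\leq1/2$, and shrink it by a factor $n^\sigma$ to obtain a density $\psi$.
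Let $\nu$ be the convolution of $\psi*\psi$ with the uniform measures on $B$, $\omega B$ and $\omega^2B$.

Then $\nu$ is supported in $|z|\leq1/10$.
By Cauchy--Schwarz and Plancherel, $\int|\hat\nu|\ll n^{2\sigma}/|B|\ll n^{\tau/2}$, and the range $|\xi|>n^{\sigma+2}$ contributes $O(1/n)$ as $\psi$ is smooth.
Hence, by Lemma~\ref{lem:decay},
\[
\nu*\mu*\mu(z)=\nu*\mu_\infty*\mu_\infty(z)+O(n^{-\tau/2}).
\]
The density of $\mu_\infty*\mu_\infty$ at radius $r<2$ is $1/(\pi^2r\sqrt{4-r^2})\geq1/(2\pi^2)$, so the left-hand side is positive.
\end{proof}

\section{Sums and fibres}\label{sec:fibres}

We let $n\to\infty$ along a non-principal ultrafilter, so that every bounded quantity has a limit.
Random variables depend on $n$ and take finitely many values, and the complex ones are bounded by $n^{o(1)}$.
We write $H$ and $I$ for the limits of Shannon entropy and mutual information divided by $\log n$.

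Let $[Y]_s$ be the $s$-square containing $Y$.
The squares of finitely many variables determine the square of any fixed integer combination of them up to $O(1)$ possibilities.
Similarly, they determine up to $n^{o(1)}$ possibilities the squares of a known grid that has been translated, rotated or dilated by $n^{o(1)}$.
These ambiguities do not affect $H$, so at a fixed scale we may calculate as if our variables took values in the group $\mathbb Z^2$.

A \defn{family} is a complex random variable $Y$ together with another random variable $W$, its \defn{label}.
All that matters about a family is the distribution of the random measure $\nu=\operatorname{Law}(Y\mid W)$, so we may freely add independent information to the label.
For $0\leq a\leq s$ put
\[
H_s(Y)=H([Y]_s\mid W),\qquad E_{a,s}(Y)=2(s-a)-\big(H_s(Y)-H_a(Y)\big).
\]
Then $H_0(Y)=0$, and the \defn{deficit} $E_{a,s}(Y)$ lies in $[0,2(s-a)]$ and is additive over adjacent intervals of scales.

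Now fix $s\leq\sigma$.
We abbreviate $H_s$ to $H$, and read complex variables inside $H$, $I$ or a label as their $s$-squares.
Let $Y^{*m}$ be the sum of $m$ independent copies $Y_1,\ldots,Y_m$ of the family $Y$, labelled by all $m$ labels.
The \defn{sum} of $Y$ is $Y^+=Y^{*2}$, and its \defn{doubling} is
\[
d(Y)=H(Y^+)-H(Y)\geq0.
\]
The \defn{fibre} $Y^-$ is $Y_1$, labelled by the labels of $Y_1,Y_2$ and by the $s$-square of $Y_1+Y_2$.
The \defn{localisation} $Y[a]$ is $Y$ with its $a$-square added to its label.

So that these last two operations respect symmetry, we take their squares from a random grid.
That is, in place of the square of $x$ we record $\gamma$, $g$ and the square of $\gamma gx$, where $\gamma$ is a uniformly random $n$th root of unity, $g$ is a uniformly random divisor of $(N!)^N$, and $N\to\infty$ so slowly that $g=n^{o(1)}$.
This changes no entropies.
For each fixed positive integer $c$ the laws of $g$ and $cg$ differ by $o(1)$ in total variation.

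Applying the operations in a word $w\in\{+,-\}^m$ from left to right gives a \defn{descendant} $Y^w$ of \defn{depth} $m$.
We write $Y'\preceq Y$ if the two families, with labels $W'$ and $W$, can be coupled so that $H(W,[Y-Y']_s\mid W')=0$.
Informally, $Y'$ is obtained from $Y$ by conditioning and translating.
This relation is transitive, and implies that
\begin{equation}\label{eqn:monotone}
H_v(Y')-H_u(Y')\leq H_v(Y)-H_u(Y)\qquad\text{for }0\leq u\leq v\leq s.
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] $H(Y^\pm)=H(Y)\pm d(Y)$.
\item[(b)] $H((Y^-)^{*K})\leq2H(Y^{*K})-H(Y^{*2K})$, and $d(Y^+)+d(Y^-)\leq2d(Y)$.
\item[(c)] If $|w|\leq m$ and $u\leq s$ then $|H_u(Y^w)-H_u(Y)|\leq(2^m-1)d(Y)$.
\item[(d)] If $|w|\leq m$ then $Y^{-^m}\preceq Y^w\preceq Y^{*2^m}$, where $-^m$ is the word with $m$ minuses.
\item[(e)] If $Y'\preceq Y$ then $0\leq H(Y^w)-H(Y'^w)\leq2^{|w|}(H(Y)-H(Y'))$.
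\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the chain rule.
For (b), $K$ sums of pairs determine their total, so $(Y^-)^{*K}\preceq(Y^{*K})^-$; the second claim is the case $K=2$.
For (c), one operation changes $H_u$ by at most $I([Y_1]_s;[Y_1+Y_2]_s\mid\text{labels})=d(Y)$, and at most doubles $d$.
Both operations preserve $\preceq$, and $Y^-\preceq Y\preceq Y^+$, which gives (d) and the lower bound in (e).
The upper bound follows because, by (a), the average of $H(Y^w)-H(Y'^w)$ over words of a given length is $H(Y)-H(Y')$.
\end{proof}

We use three standard inequalities, valid in any abelian group and so also conditionally on a label (see~\cite{ggmt}).
For independent $A,B,V$ the Kaimanovich--Vershik inequality is
\begin{equation}\label{eqn:kv}
H(V+A+B)+H(V)\leq H(V+A)+H(V+B).
\end{equation}
In particular $H(Y^{*m})$ is concave as well as increasing in $m$.
If $A'$ is an independent copy of $A$ then Ruzsa's triangle inequality gives
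\begin{equation}\label{eqn:ruzsa}
H(A-A')-H(A)\leq2\big(H(A+A')-H(A)\big).
\end{equation}
Finally, let $A,B$ be arbitrary, let $T=A+B$, and let $A'$ be a conditionally independent copy of $A$ given $T$.
The Balog--Szemer\'edi--Gowers lemma states that
\begin{equation}\label{eqn:bsg}
H(A+A'\mid T)-H(A\mid T)\leq3I(A;B)+2H(T)-H(A)-H(B).
\end{equation}

Call a family \defn{invariant} if the distribution of its measure $\nu$ is unchanged by rotation through multiples of $2\pi/n$.
Call it \defn{$(D,\eta)$-balanced} if it is invariant and, for every integer $1\leq c\leq D$, the dilate $c\cdot\nu$ satisfies
\[
\mathbb P(c\cdot\nu\in\mathcal A)\leq e^\eta\,\mathbb P(\nu\in\mathcal A)+o(1)
\]
uniformly over sets $\mathcal A$ of measures.
Thanks to the random grids, all of our operations preserve invariance.
Moreover, if $Y$ is $(D,\eta)$-balanced then so is $Y[a]$, and $Y^\pm$ are $(D,2\eta)$-balanced.

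\begin{lemma}\label{lem:dilate}
If $Y$ is $(D,\eta)$-balanced and $c_1,\ldots,c_m\in\{0,\ldots,D\}$, then
\[
H(c_1Y_1+\cdots+c_mY_m)-H(Y)\leq e^{m\eta}\big(H(Y^{*m})-H(Y)\big).
\]
\end{lemma}

\begin{proof}
Replacing a coefficient $0$ by $1$ cannot decrease the entropy, so assume that every $c_i\geq1$.
Let $\Phi(\nu_1,\ldots,\nu_m)$ be the Shannon entropy of $\nu_1*\cdots*\nu_m$ on $s$-squares minus that of $\nu_1$.
Since $-O(1)\leq\Phi\leq O(\log n)$, changing one measure at a time gives
\[
\E\,\Phi(c_1\cdot\nu_1,\ldots,c_m\cdot\nu_m)\leq e^{m\eta}\,\E\,\Phi(\nu_1,\ldots,\nu_m)+o(\log n).
\]
Now divide by $\log n$ and use $H(c_1Y_1)=H(Y)$.
\end{proof}

\section{Reducing the doubling}\label{sec:decrement}

By Lemma~\ref{lem:basic}, $d-\theta H$ does not increase on average when we pass to a random descendant, whatever the value of $\theta$.
The centre of our argument is that for a balanced family it can be made to decrease.

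\begin{proposition}\label{prop:decrement}
For every $\eps>0$ there are $m,D\in\mathbb N$ and $\eta,c>0$, depending only on $\eps$, with the following property.
If $Y$ is $(D,\eta)$-balanced and $|\theta|\leq1-\eps$, then some descendant $Z$ of depth at most $m$ satisfies
\[
d(Z)\leq(1-c)d(Y)+\theta\big(H(Z)-H(Y)\big).
\]
\end{proposition}

The idea is that a counterexample would produce a random approximate subgroup $P$.
Sums of copies of the intersection of two independent random subgroups grow very slowly once they are comparable with a sum of many of the subgroups themselves, and this contradicts the regular growth that a counterexample must have.

\begin{proof}
Suppose not, and take a sequence of counterexamples in which $m,D\to\infty$, $\eta,c\to0$ and the values of $\theta$ converge to a limit that we also call $\theta$.
Necessarily $d(Y)>0$.
In this proof we measure entropy in units of $d(Y)$, and $o(1)$ refers to the sequence of counterexamples.
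Implied constants depend only on $\eps$.

At any fixed depth the quantities $d(Z)-1-\theta(H(Z)-H(Y))$ are all at least $-o(1)$ and have average at most $0$, so are all $o(1)$.
Say that $Y^w$ has \defn{type} $(i,j)$ if $w$ has $i$ pluses and $j$ minuses.
By induction using Lemma~\ref{lem:basic}(a), a descendant of type $(i,j)$ has entropy
\begin{equation}\label{eqn:type}
H(Y)+\phi(i,j)+o(1),\qquad\text{where }\phi(i,j)=\frac{(1+\theta)^i(1-\theta)^j-1}{\theta},
\end{equation}
and $\phi(i,j)=i-j$ if $\theta=0$.
Note that $\phi(i+i',j)-\phi(i',0)=(1+\theta)^{i'}\phi(i,j)$.

\emph{Step 1: many independent sums.}
Fix $\ell\in\mathbb N$ and put $r=2^\ell$, $N=2^r$.
Take independent copies $Y_\omega$ of $Y$ indexed by $\omega\in\{0,1\}^r$, and condition throughout on their labels.
Let
\[
S=\sum_\omega Y_\omega,\qquad U_i=\sum_{\omega_i=1}Y_\omega\quad(1\leq i\leq r).
\]
Conditioning on $S$ turns $U_i$ into $F=(Y^{*N/2})^-$, which has type $(r-1,1)$.
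Suppose that we instead condition on the sums of the $N/2$ pairs of terms whose indices differ only in coordinate $i$.
This determines $S$ and every $U_j$ with $j\neq i$, and turns $U_i$ into $(Y^-)^{*N/2}$, which has the same type as $F$.
Hence, by \eqref{eqn:type},
\begin{equation}\label{eqn:independent}
H\big(U_i\mid S,(U_j)_{j\neq i}\big)=H(U_i\mid S)+o(1)=H(F)+o(1).
\end{equation}
So functions of disjoint sets of the $U_i$ have mutual information $o(1)$ given $S$.

\emph{Step 2: an approximate subgroup.}
The sum $U_1+\cdots+U_r$ is a combination of the $Y_\omega$ with coefficients at most $r$, so by Lemma~\ref{lem:dilate} and \eqref{eqn:type}
\[
H(U_1+\cdots+U_r\mid S)\leq H(S)+o(1)=H(U_1\mid S)+\ell\beta+o(1),
\]
where $\beta=2(1+\theta)^{r-1}/\ell$.
There is therefore a power of two $j\leq r/2$ for which
\[
A=U_1+\cdots+U_j,\qquad B=U_{j+1}+\cdots+U_{2j},\qquad T=A+B
\]
satisfy $H(T\mid S)\leq H(A\mid S)+\beta+o(1)$.
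(Borenstein and Croot~\cite{bc} use a similar halving argument.)
By symmetry $H(B\mid S)=H(A\mid S)$.

Let $P$ be the family $A$ with $S$ and $T$ added to its label, and let $P'$ be a conditionally independent copy of $P$ with the \emph{same} label.
By \eqref{eqn:independent}, \eqref{eqn:bsg} and \eqref{eqn:ruzsa},
\begin{equation}\label{eqn:subgroup}
H(P'\pm P)\leq H(P)+4\beta+o(1).
\end{equation}
We need bounds in both directions on families built from $P$.
Put $h(i)=H(P^{*i})$.
Forgetting the extra labels and using Lemma~\ref{lem:dilate} again,
\begin{equation}\label{eqn:upper}
h(i)\leq H(Y^{*Ni})+o(1).
\end{equation}
Let $F'$ be $U_1$ with $S,T,U_2,\ldots,U_j$ added to its label.
Then $F'\preceq F$, $F'\preceq P$ and, by \eqref{eqn:independent},
\[
H(F')\geq H(U_1,B\mid S,U_2,\ldots,U_j)-H(T\mid S)\geq H(F)-\beta-o(1).
\]
So Lemma~\ref{lem:basic}(e) gives, for every fixed word $w$,
\begin{equation}\label{eqn:lower}
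H(P^w)\geq H(F'^w)\geq H(F^w)-2^{|w|}\beta-o(1).
\end{equation}

\emph{Step 3: the fibre is absorbed.}
Let $G=P^-$, realised as $P_1$ given $P_1+P_2$.
Let $P_1',P_2'$ be conditionally independent copies of $P_1,P_2$ with the same labels, and let $V$ be a copy of $P^{*i}$ independent of all of these.
Given all the labels, including that of $G$, the variables $V,G,P_1',P_2'$ are independent.

Now $G$ is a conditioned form both of $P_1$ and of a translate of $-P_2$.
So by \eqref{eqn:subgroup} each of $G+P_1'$ and $G+P_2'$ has entropy at most $H(P)+4\beta+o(1)$.
By \eqref{eqn:kv}, each of $V+G+P_1'$ and $V+G+P_2'$ then has entropy at most $h(i+1)+4\beta+o(1)$.
Using \eqref{eqn:kv} once more,
\begin{align*}
H(V+G)&\leq H(V+G+P_1')+H(V+G+P_2')-H(V+G+P_1'+P_2')\\
&\leq2h(i+1)-h(i+2)+8\beta+o(1).
\end{align*}
Adding $M$ independent copies of $G$ to $V$ one at a time, we deduce from \eqref{eqn:kv} that
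\begin{equation}\label{eqn:absorb}
H(G^{*M})\leq h(i)+M\big(2h(i+1)-h(i)-h(i+2)+8\beta\big)+o(1).
\end{equation}

\emph{Step 4: the contradiction.}
Fix $b\in\mathbb N$ and put
\[
L=4^b,\qquad M=8^b,\qquad H^*=H(Y^{*2NL}),\qquad\delta=(1+\theta)^{r+2b+1}.
\]
By \eqref{eqn:upper}, $h(2L)\leq H^*+o(1)$.
Since $F^{*L/2}$ has type $(r+2b-2,1)$, \eqref{eqn:lower} and \eqref{eqn:type} give $h(L/2)\geq H^*-O(\delta+L\beta)-o(1)$.
By concavity, $h(L+1)-h(L)\leq O(\delta/L+\beta)+o(1)$.
This also bounds the sum of $2h(i+1)-h(i)-h(i+2)$ over $L\leq i<2L$, so choosing the best such $i$ in \eqref{eqn:absorb} gives
\[
H(G^{*M})\leq H^*+O(2^{-b}\delta+M\beta)+o(1).
\]
But $(F^-)^{*M}$ has type $(r+3b-1,2)$, so by \eqref{eqn:lower} and \eqref{eqn:type}
\[
H(G^{*M})\geq H^*+\delta\,\phi(b-2,2)-2M\beta-o(1).
\]
Comparing these and passing to the limit,
\[
\phi(b-2,2)\leq O\big(2^{-b}+8^b(1+\theta)^{-2b-2}/\ell\big).
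\]
As $\ell$ was arbitrary, $\phi(b-2,2)\leq O(2^{-b})$.
This is false for large $b$, because $\phi(b-2,2)$ tends to $\infty$ if $\theta\geq0$ and to $1/|\theta|$ if $\theta<0$.
\end{proof}

\section{Small doubling}\label{sec:discs}

A uniformly random point of a disc has no doubling.
It has no entropy at scales coarser than its radius and no deficit at finer ones, so
\[
\Delta_{a,s}(Y)=\min\big(H_a(Y),E_{a,s}(Y)\big)
\]
vanishes for every $a\leq s$.
In this section we show that a balanced family of small doubling resembles a disc in this sense.
Write $\kappa=\sigma^{-10}$, and let $0\leq a\leq s\leq\sigma$ with $\sigma$ sufficiently large.

\begin{lemma}\label{lem:mixing}
If $Z$ is invariant, $H_a(Z)\geq\kappa$ and $K\geq\sigma^{25}$, then $E_{a,s}(Z^{*K})\leq4\kappa$.
\end{lemma}

\begin{proof}
Put $b=a+\kappa$.
We may assume that $b\leq s$, and it suffices to show that $E_{b,s}(Z^{*K})\leq2\kappa$.
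Implied constants may depend on $\sigma$ and $K$.

Let $\nu$ be the random measure of $Z$.
Call $x$ \defn{light} if the disc of radius $n^{-a}$ about $x$ has measure at most $n^{-\kappa/2}$, and let $\nu'$ be the restriction of $\nu$ to light points.
The other points lie in $O(n^{\kappa/2})$ $a$-squares, so $H_a(Z)\leq\kappa/2+2\sigma\lim\mathbb P(Z\text{ is light})$.
Hence $Z$ is light with probability at least $\kappa/(5\sigma)$.
For $n^b\leq|\xi|\leq n^{s+1}$, invariance gives
\[
\E|\hat\nu'(\xi)|^2=\E\iint\hat\mu\big((x-y)\xi\big)\,d\nu'(x)\,d\nu'(y)\ll n^{-\kappa/2},
\]
where we use lightness when $|x-y|\leq n^{-a}$ and Lemma~\ref{lem:decay} otherwise.

Let $\rho$ be the part of the measure of $Z^{*K}$ coming from sums with at least $\sigma^{12}$ light terms.
By Chebyshev's inequality its mass $|\rho|$ has expectation at least $1-\kappa/\sigma$.
By independence $\E|\hat\rho(\xi)|\ll n^{-\sigma^2/4}$ in the above range of $\xi$, so with probability $1-o(1)$ the integral of $|\hat\rho|$ over that range is at most $1$.
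Suppose that this happens.

Take Schwartz functions $\psi\geq0$ and $\chi$ such that $\psi\geq1$ on the unit disc, $\hat\psi$ has compact support and $\hat\chi=1$ on the unit disc.
Put $\psi_s(x)=n^{2s}\psi(n^sx)$ and $\chi_b(x)=n^{2b}\chi(n^bx)$.
For an $s$-square $Q$ with centre $x$,
\[
n^{2s}\rho(Q)\leq\rho*\psi_s(x)=\rho*\psi_s*\chi_b(x)+O(1),
\]
and $|\psi_s*\chi_b(y)|\ll n^{2b}(1+n^b|y|)^{-3}$.
So if $Q$ meets the $b$-square $Q'$ then $\rho(Q)\ll n^{-2(s-b)}p(Q')$, where
\[
p(Q')=n^{-2b}+\int\big(1+n^b\operatorname{dist}(y,Q')\big)^{-3}\,d\rho(y).
\]
The sum of $p(Q')$ over the $b$-squares meeting the support of $\rho$ is at most $n^{o(1)}$.
By the log-sum inequality,
\[
\sum_{Q,Q'}\rho(Q\cap Q')\log\frac{\rho(Q')}{\rho(Q\cap Q')}\geq\big(2(s-b)|\rho|-o(1)\big)\log n.
\]
The left-hand side is a non-negative, superadditive function of $\rho$, so does not decrease if we replace $\rho$ by the whole measure of $Z^{*K}$.
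Taking expectations, $H_s(Z^{*K})-H_b(Z^{*K})\geq2(s-b)(1-\kappa/\sigma)$.
\end{proof}

We cannot afford $\sigma^{25}$ terms in our sums.
They will appear only in the analysis, applied to a descendant whose iterated sums grow slowly.

\begin{lemma}\label{lem:polylog}
If $Y$ is invariant then $\Delta_{a,s}(Y)\ll(\log\sigma)^3(d(Y)+\kappa)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Put $\delta=d(Y)+\kappa$, $J=\lceil25\log_2\sigma\rceil$ and
\[
R(Z)=\sum_{j\geq0}(1-1/J)^j\big(H(Z^{*2^j})-H(Z)\big)\leq2\sigma J.
\]
Lemma~\ref{lem:basic}(a) and (b) give $R(Z^+)+R(Z^-)\leq2R(Z)$, and shifting the index gives
\[
R(Z^+)=(1-1/J)^{-1}R(Z)-Jd(Z).
\]
Suppose that $R(Z)\geq8J^2\delta$ and $d(Z)\leq4\delta$.
Then $R(Z^+)=(1+x)R(Z)$ with $1/(2J)\leq x\leq1$, and $R(Z^-)\leq(1-x)R(Z)$, so
\begin{equation}\label{eqn:contract}
\tfrac12\Big(\sqrt{R(Z^+)}+\sqrt{R(Z^-)}\Big)\leq\Big(1-\frac1{32J^2}\Big)\sqrt{R(Z)}.
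\end{equation}

Starting from $Y$, repeatedly pass to the sum or fibre with equal probability, stopping when $R<8J^2\delta$ or $d>4\delta$.
Since $d$ is a non-negative supermartingale, it exceeds $4\delta$ with probability at most $1/4$.
By \eqref{eqn:contract} and Markov's inequality, we stop within $O(J^3)$ steps with probability at least $3/4$.
So some path of length $O(J^3)$ keeps $d\leq4\delta$ and ends at a family $Z$ with $R(Z)<8J^2\delta$.

Applying Lemma~\ref{lem:basic}(c) to each step, $\Delta_{a,s}(Y)\leq\Delta_{a,s}(Z)+O(J^3\delta)$.
If $H_a(Z)<\kappa$ we are done.
Otherwise Lemma~\ref{lem:mixing} with $K=2^J$ gives
\[
E_{a,s}(Z)\leq E_{a,s}(Z^{*K})+H(Z^{*K})-H(Z)\leq4\kappa+4R(Z)\ll J^2\delta.\qedhere
\]
\end{proof}

For balanced families we can remove the logarithms.

\begin{proposition}\label{prop:disc}
For a suitable absolute constant $C_0\in\mathbb N$, every $(C_0,(\log\sigma)^{-C_0})$-balanced family satisfies
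\[
\Delta_{a,s}(Y)\leq C_0\big(d(Y)+\sigma^{-9}\big).
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:decrement} $O(\log\log\sigma)$ times, with $\eps=1/2$ and $\theta=0$, to reach a descendant $Z$ with $d(Z)\leq d(Y)/(\log\sigma)^3$.
The total depth is $O(\log\log\sigma)$, so if $C_0$ is large then every family along the way is sufficiently balanced.
The doublings decrease geometrically, so by Lemma~\ref{lem:basic}(c) the total change in $\Delta_{a,s}$ is $O(d(Y))$.
Now apply Lemma~\ref{lem:polylog} to $Z$.
\end{proof}

\section{Nearly maximal growth}\label{sec:growth}

Fix $0<\eps\leq1/2$, and let $D$ be the larger of $C_0$ and the value from Proposition~\ref{prop:decrement}.
From now on $\sigma$ is large in terms of $\eps$, and \defn{balanced} means $(D,(\log\sigma)^{-C_0-1})$-balanced.

\begin{lemma}\label{lem:ratio}
There are $m\in\mathbb N$ and $c>0$, depending only on $\eps$, with the following property.
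Let $\Psi$ be either $H$ or a constant minus $H$.
If $Y$ is balanced, $\Psi(Y)\geq\sigma^{-6}$ and $d(Y)\leq(1-\eps)\Psi(Y)$, then some descendant $Z$ of depth at most $m$ has
\[
c\Psi(Y)\leq\Psi(Z)\leq2^m\Psi(Y)\quad\text{and}\quad\Delta_{a,s}(Z)<\Psi(Z)/2\ \text{ for all }a\leq s.
\]
\end{lemma}

\begin{proof}
Let $m_1,c_1$ be the constants from Proposition~\ref{prop:decrement}, and put $\rho=d(Y)/\Psi(Y)$.
Apply that proposition with $\theta=\pm\rho$, the sign being that of $H$ in $\Psi$.
We obtain a descendant $Z$ with
\[
0\leq d(Z)\leq\rho\big(\Psi(Z)-c_1\Psi(Y)\big).
\]
If $\rho>0$ then $\Psi(Z)\geq c_1\Psi(Y)$.
Also $\Psi(Z)\leq2^{m_1}\Psi(Y)$ by Lemma~\ref{lem:basic}(c), so $d(Z)/\Psi(Z)\leq(1-c_12^{-m_1})\rho$.
After $O_\eps(1)$ such steps, possibly none, the ratio is at most $1/(4C_0)$, and Proposition~\ref{prop:disc} completes the proof.
\end{proof}

\begin{proposition}\label{prop:growth}
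There is an $L\geq1$, depending only on $\eps$, such that the following hold whenever $Y$ is balanced, $h\geq\sigma^{-5}$ and $a+Lh\leq s\leq\sigma$.
\begin{itemize}
\item[(a)] If $H_a(Y)\geq h$ then $H_{a+Lh}(Y^+)\geq(2-\eps)h$.
\item[(b)] If $E_{a,s}(Y)\leq h$ then $E_{a+Lh,s}(Y^+)\leq\eps h$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $m,c$ from Lemma~\ref{lem:ratio}, put $L=2^m\lceil2^{m+1}/(c\eps)\rceil$, and divide $[a,a+Lh]$ into intervals of length $2^mh$.
If a total of at most $2^mh$ is shared between these intervals, then one of them receives at most $c\eps h/2$.

(a) Suppose that the conclusion fails.
Then $H_{a+Lh}(Y^{*2^m})\leq2^mh$, so one of our intervals $[u,v]$ has
\[
H_v(Y^{*2^m})-H_u(Y^{*2^m})\leq ch/2.
\]
Work at scale $v$ in place of $s$, and take $\Psi=H_v$.
Since $h\leq H_v(Y)\leq H_v(Y^+)<(2-\eps)h$, Lemma~\ref{lem:ratio} applies and gives a descendant $Z$ with $\Psi(Z)\geq ch$.
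By Lemma~\ref{lem:basic}(d) and \eqref{eqn:monotone}, $\Psi(Z)\leq2^mh$ and $H_v(Z)-H_u(Z)\leq ch/2$.
Hence
\[
H_u(Z)\geq\Psi(Z)/2\qquad\text{and}\qquad E_{u,v}(Z)\geq2^{m+1}h-\Psi(Z)\geq\Psi(Z),
\]
contradicting $\Delta_{u,v}(Z)<\Psi(Z)/2$.

(b) Work at scale $s$.
The family $Y^{-^m}$ is one of $2^m$ copies of $Y$, labelled by the sums of pairs of copies along the edges of a spanning tree.
Its $u$-square therefore determines the $u$-squares of all the copies, up to entropy $0$.
It follows that
\begin{equation}\label{eqn:commute}
E_{u,v}\big(Y[u]^{-^m}\big)=E_{u,v}\big(Y^{-^m}\big)\qquad\text{for }u\leq v\leq s.
\end{equation}
All descendants of $Y[u]$ have $H_u=0$, so on them $E_{u,s}=2(s-u)-H_s$.
This quantity is non-negative, and its average over descendants of a given depth is $E_{u,s}(Y)$.
Taking $u=a$ shows that $E_{a,s}(Y^{-^m})\leq2^mh$, so one of our intervals $[u,v]$ has
\[
E_{u,v}(Y^{-^m})\leq c\eps h/2.
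\]

Put $Y'=Y[u]$ and $\Psi=2(s-u)-H_s$, so that $\Psi(Y')=E_{u,s}(Y)\leq h$.
If the conclusion fails then, as $Y'^+\preceq Y^+$,
\[
\Psi(Y')-d(Y')=\Psi(Y'^+)\geq E_{u,s}(Y^+)>\eps h.
\]
So Lemma~\ref{lem:ratio} applies to $Y'$, and gives a descendant $Z$ with $c\eps h\leq\Psi(Z)\leq2^mh$.
By Lemma~\ref{lem:basic}(d), \eqref{eqn:monotone} and \eqref{eqn:commute}, $E_{u,v}(Z)\leq c\eps h/2\leq\Psi(Z)/2$.
Hence
\[
E_{v,s}(Z)\geq\Psi(Z)/2\qquad\text{and}\qquad H_v(Z)=2^{m+1}h-E_{u,v}(Z)\geq\Psi(Z),
\]
contradicting $\Delta_{v,s}(Z)<\Psi(Z)/2$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:dense},~\ref{thm:small} and~\ref{thm:separated}}\label{sec:proofs}

It remains to construct balanced families from roots of unity.
Put $T=(\log\sigma)^{C_0+2}$, and let $q=\prod_{p\leq D}p^{e_p}$ be a product over primes in which the $e_p$ are independent integers with $\mathbb P(e_p=x)$ proportional to $\exp(-|x|/T)$ for $|x|\leq\sqrt{\log n}$.
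Outside an event of probability $o(1)$, multiplying by a positive integer $c\leq D$ changes the probability of each value of $q$ by a factor of at most $\exp(T^{-1}\log_2D)$.
So if $Y$ is invariant then $qY$, with $q$ added to the label, is balanced.
It has the same entropy as $Y$ at every scale.

Let $X$ be a uniformly random $n$th root of unity, with trivial label, and define
\[
X_0=qX,\qquad X_{j+1}=qX_j^+,
\]
using a fresh $q$ each time.
These families are balanced.
As $j$ increases their entropies do not decrease and their deficits do not increase.

\begin{proposition}\label{prop:full}
We have $E_{0,\sigma}(X_J)\leq3\sigma^{-4}$ for some
\[
J\leq\Big(\frac1{\log(2-\eps)}+\frac6{\log(1/\eps)}\Big)\log\sigma+O_\eps(1).
\]
\end{proposition}

\begin{proof}
We first obtain a positive proportion of the available entropy.
We have $H_s(X_0)=s$ for $s\leq1$.
Put $h_j=(2-\eps)^j$, $a_0=1$ and $a_{j+1}=a_j+Lh_j$, so that $h_j\leq a_j\leq2Lh_j$.
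By Proposition~\ref{prop:growth}(a), $H_{a_j}(X_j)\geq h_j$ as long as $a_j\leq\sigma$.
For $1\leq s\leq\sigma$ the last $j$ with $a_j\leq s$ has $s/(4L)\leq h_j\leq\sigma$.
Hence
\begin{equation}\label{eqn:proportion}
H_s(X_j)\geq s/(4L)\qquad\text{for all }s\leq\sigma\text{ and }j\geq j_1=\lceil\log\sigma/\log(2-\eps)\rceil.
\end{equation}

Next we make the deficit a small proportion.
Fix $s\in[\sigma^{-4},\sigma]$ and put $a=s/(10L)$, $j_2=j_1+200C_0L^2$.
At scale $s$ the doublings $d(X_j)=H_s(X_{j+1})-H_s(X_j)$ sum to at most $2s$, so some $j\in[j_1,j_2)$ has $C_0d(X_j)\leq s/(100L^2)$.
By Proposition~\ref{prop:disc}, $\Delta_{a,s}(X_j)<a/(4L)$.
In view of \eqref{eqn:proportion} it is the deficit that is small, so $E_{a,s}(X_{j_2})\leq a$.

Now apply Proposition~\ref{prop:growth}(b) with $h=a,\eps a,\eps^2a,\ldots$ until $h\leq\sigma^{-5}$.
The left end of the interval of scales never passes $a+2La\leq s/2$.
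So
\[
E_{s/2,s}(X_J)\leq\sigma^{-5}\qquad\text{for }J=j_2+\lceil6\log\sigma/\log(1/\eps)\rceil.
\]
This $J$ does not depend on $s$.
We sum over $s=\sigma,\sigma/2,\sigma/4,\ldots$ down to $\sigma^{-4}$, and bound the remaining deficit by $2\sigma^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Write $\eps_0$ for the $\eps$ of the theorem, which we may assume is less than $1$, and put $\sigma=k^{1-\eps_0}$.
If $\eps$ is small enough in terms of $\eps_0$ and $k$ is large, then $m=2^J$ satisfies $3m+4\leq k$.
Suppose that for such a $k$ the theorem fails for infinitely many $n$, and choose the ultrafilter to contain the set of those $n$.

The family $X_J$ is $c_1\zeta_1+\cdots+c_m\zeta_m$, where the $\zeta_i$ are independent uniformly random roots of unity.
Its label consists of $2m-1$ copies of $q$, and each $c_i$ is a product of $J+1$ of them.
With probability at least $3/4$ all of the exponents $e_p$ in the label are $O_\eps(T\log\sigma)$.
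No label gives entropy more than $(2\sigma+o(1))\log n$ on $\sigma$-squares.
So by Proposition~\ref{prop:full}, for every $n$ in some set of the ultrafilter, one of these labels with small exponents gives entropy at least $(2\sigma-6\sigma^{-4})\log n$.

Fix this label and clear denominators.
We obtain positive integers $c_i$ with $\log_2c_i=O_\eps(T(\log\sigma)^2)$ for which the sums $c_1\zeta_1+\cdots+c_m\zeta_m$ meet $\gg n^{2\sigma-6\sigma^{-4}}$ $\sigma$-squares.
Take $C=C_0+5$, so that $c_i\leq2^t$.
Writing each $c_i$ in binary, and using the root $1$ wherever a digit is $0$, shows that a translate of this set of sums lies in
\[
A=\Sigma_m+2\cdot\Sigma_m+\cdots+2^t\cdot\Sigma_m.
\]
Since $6\sigma^{-4}<\tau/2$, Lemma~\ref{lem:cover} shows that $A+A+A+\Sigma_2$ comes within $n^{-\sigma}$ of every point of the disc $|z|\leq3/2$.

This uses at most $3m+2$ roots with each coefficient $2^j$, leaving some number $r\geq2$ unused.
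Place them as close as possible to the vertices of a regular $r$-gon.
The unused roots then contribute $O_k(1/n)$ in total, so every $z$ with $|z|\leq1$ is approximated as claimed.
This contradicts the choice of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
With $t$ as in Theorem~\ref{thm:dense}, put $k'=\lfloor k/(t+1)\rfloor$ and $\sigma=(k')^{1-\eps/2}$.
Apply Theorem~\ref{thm:dense} with $k'$, $\eps/2$ and $z=2n^{-\sigma}$.
The resulting sum has absolute value between $n^{-\sigma}$ and $3n^{-\sigma}$.
After collecting equal roots it has at most $k$ terms, with coefficients at most $k2^{t}$.
For large $k$ the result follows on increasing $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separated}]
We may assume that $\eps\leq1$ and, as $\Sigma_{k+1}$ contains a translate of $\Sigma_k$, that $k=\lceil s^{1+\eps}\rceil$.
Then $k^{1-\eps/2}\geq s$.
Let a maximal $n^{-s}$-separated subset of $\Sigma_k$ have $N$ elements.
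By Theorem~\ref{thm:dense} the unit disc is covered by $N^{t+1}$ discs of radius $2^{t+1}n^{-s}$, so $N\geq n^{2s/(t+1)}/4$.
Again the result follows on increasing $C$.
\end{proof}

\section{Removing the coefficients}\label{sec:remove}

Dilations enter the proof only through Lemma~\ref{lem:dilate}, and that lemma is used only in Step 2 of Proposition~\ref{prop:decrement}.
If Proposition~\ref{prop:decrement} held for all invariant families then we could take $q=1$, and the same argument would give $f(k,n)\leq n^{-k^{1-o(1)}}$ for every large $n$.

With no symmetry at all the proposition is false.
A wide discrete Gaussian on a lattice of rank proportional to $\log n$ has almost the same doubling as its sums and fibres, for as long as its image in $\mathbb C$ does not overlap itself at the scale being studied.
It is far from balanced, since multiplying by $2$ changes both its width and its lattice.
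We do not know how to show that such a Gaussian cannot be approximately invariant under the $n$th roots of unity, and this appears to be what separates Theorem~\ref{thm:small} from a nearly linear exponent for $f(k,n)$.

\end{document}
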